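\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\Dfn}[1]{\emph{#1}}

\title[A Short Proof of Jonsson's Conjecture]{A Short Proof of Jonsson's
  Conjecture on Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short bijective proof of Martin Rubey's theorem, conjectured by
  Jakob Jonsson, that the number of $0$-$1$-fillings of a moon polyomino with
  prescribed row sums and prescribed length of the longest north-east chain is
  independent of the order of the columns. The proof rests on a single rule
  for exchanging two adjacent columns, which is its own inverse and preserves
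  the length of the longest chain in every maximal rectangle.
\end{abstract}
\maketitle

\section{Introduction}

This article contains an elementary proof of the main theorem of Martin
Rubey's paper~\cite{Rubey}, restated below as Theorem~\ref{thm:main}.
Informally, it says that reordering the columns of a moon polyomino (see
Definition~\ref{dfn:moon}) has no effect on the number of its $0$-$1$-fillings
whose longest north-east chain (see Definition~\ref{dfn:chain}) has a given
length, even if the number of ones in each row is prescribed.

The statement was conjectured by Jakob Jonsson, who settled the case of maximal
fillings of stack polyominoes~\cite{Jonsson}. He and Volkmar
Welker~\cite{JonssonWelker} then treated any number of ones in a stack
polyomino by commutative algebra, and Christian
Krattenthaler~\cite{Krattenthaler} connected the problem with growth diagrams.
Rubey's proof of the general case applies the Robinson-Schensted-Knuth
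correspondence and promotion to fillings with natural numbers, and returns to
$0$-$1$-fillings by a counting argument. Related bijections for other classes
of fillings, based on variants of these tools, have since been given
in~\cite{BloomSaracino,Dauvergne,GuoPoznanovic,JohnsonLiu}.

The simplest earlier proof that we know, and the one closest to ours, is the
bijection of Svetlana Poznanovi\'c and Catherine Yan~\cite{PoznanovicYan}.
Working with rows where we use columns, they exchange two adjacent rows at a
time, passing through what they call almost-moon polyominoes. They first try a
naive exchange and distinguish three cases, according to whether the longest
chain keeps its length, grows or shrinks. In the last two cases they repair the
filling by moving certain `problem cells'. That the repair succeeds is shown by
a series of lemmas ending in a case analysis of the relative position of two
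chains, and further lemmas show that it can be undone.

We keep their adjacent exchanges, but use a different map. We cut the two
columns into blocks, determined by the rest of the filling alone, and apply the
following rule:
\begin{quote}
  \emph{The entries travel with their columns, except in those blocks where
    both columns contain a one. There they stay in place.}
\end{quote}
Nothing needs repair, and the rule is visibly its own inverse. The only tool
needed to verify it is that two lattice paths must cross, which takes the place
of the analysis of pairs of chains. The rule also does more than required: it
preserves the length of the longest chain in each maximal rectangle separately.

The crossing argument in Lemma~\ref{lem:labels} is the usual proof of the Monge
property of longest common subsequences, see for example the monograph by
Alexander Tiskin~\cite{Tiskin}. The reduction in Section~\ref{sec:main}, by
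sorting and reflecting, is Rubey's. Our contribution is the rule and its
verification in Section~\ref{sec:exchange}. No outside result is used.

\section{Definitions}

\subsection{Polyominoes}
Rows are numbered from bottom to top. We describe a column by the set of rows
in which it has a cell.

\begin{dfn}\label{dfn:moon}
  A \Dfn{shape} is a finite sequence of columns, placed side by side, each of
  which is a non-empty finite interval of integers, and any two of which are
  comparable under inclusion. It is a \Dfn{moon polyomino} if no row has a gap.
  Its \Dfn{content} is the multiset of its column heights. For a permutation
  $\sigma$, we write $\sigma M$ for the shape $M$ with its sequence of columns
  reordered by $\sigma$.
\end{dfn}

In a moon polyomino, the columns containing a given set of rows are
consecutive. Deleting a column from a moon polyomino and closing the gap leaves
a moon polyomino.

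\subsection{Fillings and Chains}
\begin{dfn}\label{dfn:chain}
  A \Dfn{$0$-$1$-filling}, or just \Dfn{filling}, of a shape marks some of its
  cells with a one, which we call a \Dfn{cross}. A \Dfn{chain} is a sequence of
  crosses, each strictly above and strictly to the right of the one before, and
  its \Dfn{length} is the number of its crosses. In a moon polyomino $M$, a
  chain is a \Dfn{north-east chain} if it lies in a rectangle contained in $M$.
  We write $\operatorname{ne}(\pi)$ for the greatest length of a north-east
  chain in the filling $\pi$.
\end{dfn}

\begin{dfn}
  For a column $K$ of a shape $M$, let $M[K]$ consist of the cells that lie in
  a row of $K$ and in a column containing $K$. For a filling $\pi$ of $M$, let
  $\ell_K(\pi)$ be the greatest length of a chain in $M[K]$.
\end{dfn}

If $M$ is a moon polyomino, then each $M[K]$ is a rectangle, and any rectangle
in $M$ lies in $M[K]$, where $K$ is the shortest column of $M$ that it meets.
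So the $M[K]$ are the maximal rectangles of $M$, and
\begin{equation}\label{eq:max}
  \operatorname{ne}(\pi)=\max_K\ell_K(\pi).
\end{equation}

\section{Labels and Lattice Paths}\label{sec:labels}

In this section and the next, $\pi$ is a filling of a shape $M$ in which two
adjacent columns are distinguished: a \Dfn{short column} $I$ and a \Dfn{tall
  column} $J\supseteq I$, in either order. We assume that \emph{deleting the
  short column leaves a moon polyomino}.

Shrink the two distinguished columns to a vertical line, the \Dfn{seam},
discarding their entries. For a column $K\subseteq J$ of $M$, let $R_K$ be what
remains of $M[K]$. Once the short column is deleted, the columns containing $K$
are consecutive and include the tall one. Hence $R_K$ is a rectangle that
extends some distance, possibly zero, to either side of the seam. If
$K\subseteq L\subseteq J$, then $R_L$ extends at least as far as $R_K$ upwards
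and downwards, and at most as far to the left and to the right.

\begin{dfn}
  For a row $r\in K$, let $a_K(r)$ be the greatest length of a chain in $R_K$
  to the left of the seam and strictly below row $r$. Let $b_K(r)$ be the
  greatest length of a chain in $R_K$ to the right of the seam and strictly
  above row $r$. The pair $\bigl(a_K(r),b_K(r)\bigr)$ is the \Dfn{$K$-label} of
  $r$.
\end{dfn}

Clearly $a_K$ is weakly increasing and $b_K$ is weakly decreasing.

\begin{lem}\label{lem:labels}
  Let $K\subseteq L\subseteq J$ be columns of $M$. Two rows of $K$ with the
  same $K$-label have the same $L$-label.
\end{lem}
\begin{proof}
  Let $r<s$ be the two rows. Consider lattice paths made of unit steps north or
  east, of weight $0$, and north-east diagonal steps through cells containing a
  cross, of weight $1$. Let $p_K$ be the south-west corner of $R_K$, and $q_r$
  the point where the bottom edge of row $r$ meets the seam. Then $a_K(r)$ is
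  the greatest weight of a path from $p_K$ to $q_r$, and likewise for $L$ and
  $s$.

  Take heaviest paths from $p_K$ to $q_r$ and from $p_L$ to $q_s$. The point
  $p_L$ is weakly below and weakly to the right of $p_K$, while $q_s$ is above
  $q_r$ on the seam. So the paths share a lattice point, as in
  Figure~\ref{fig:paths}. Exchanging their parts after this point gives paths
  from $p_K$ to $q_s$ and from $p_L$ to $q_r$ of the same total weight. Thus
  $a_K(r)+a_L(s)\le a_K(s)+a_L(r)$, and so
  \[
    0\le a_L(s)-a_L(r)\le a_K(s)-a_K(r)=0.
  \]
  Rotating the picture by $180^\circ$ gives $b_L(r)=b_L(s)$ in the same way.
\end{proof}

\begin{figure}[ht]
  \begin{tikzpicture}[scale=0.5]
    \draw[gray] (6,1)--(0,1)--(0,5)--(6,5);
    \draw[gray] (6,0)--(2,0)--(2,6)--(6,6);
    \draw[dashed] (6,-0.4)--(6,6.4) node[right] {seam};
    \draw[very thick] (0,1)--(1,2)--(5,2)--(6,3);
    \draw[very thick] (2,0)--(3,1)--(3,2)--(4,3)--(4,4)--(6,4);
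    \fill (3,2) circle (6pt);
    \node[left] at (0,1) {$p_K$};
    \node[left] at (2,0) {$p_L$};
    \node[right] at (6,3) {$q_r$};
    \node[right] at (6,4) {$q_s$};
  \end{tikzpicture}
  \caption{the left parts of $R_K$ and $R_L$, and the two paths}
  \label{fig:paths}
\end{figure}

\section{Exchanging Two Adjacent Columns}\label{sec:exchange}

Let $M'$ be the shape obtained from $M$ by exchanging the short and the tall
column. It satisfies the same assumption as $M$.

\begin{dfn}\label{dfn:exchange}
  Partition the rows of $I$ into \Dfn{blocks} according to their $I$-labels. A
  block is \Dfn{mixed} if the short and the tall column each have a cross in
  it. Let $\pi'$ be the filling of $M'$ obtained by exchanging the two columns
  together with their entries, except that in the rows of mixed blocks the
  entries stay in place.
\end{dfn}

Figure~\ref{fig:example} shows an example, with blocks $\{1,2\}$, $\{3\}$ and
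$\{4\}$, of which only the first is mixed. Both fillings have
$\ell_I=\ell_J=3$. Moving all entries with their columns would lower $\ell_I$
to $2$, and leaving all of them in place would lower $\ell_J$ to $2$.

\begin{figure}[ht]
  \[
    \begin{array}{c|cccc}
      \text{$I$-label} & & I & J & \\ \hline
            & \cdot  &        & \cdot  & \times\\
      (1,0) & \cdot  & \cdot  & \times & \cdot\\
      (0,0) & \times & \times & \cdot  & \times\\
      (0,1) & \cdot  & \cdot  & \times & \cdot\\
      (0,1) & \cdot  & \times & \cdot  & \cdot
    \end{array}
    \qquad\longleftrightarrow\qquad
    \begin{array}{cccc}
             & J      & I      & \\ \hline
      \cdot  & \cdot  &        & \times\\
      \cdot  & \times & \cdot  & \cdot\\
      \times & \cdot  & \times & \times\\
      \cdot  & \cdot  & \times & \cdot\\
      \cdot  & \times & \cdot  & \cdot
    \end{array}
  \]
  \caption{fillings $\pi$ and $\pi'$, with dots for empty cells}
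  \label{fig:example}
\end{figure}

\begin{prop}\label{prop:exchange}
  The map $\pi\mapsto\pi'$ is a bijection from the fillings of $M$ to those of
  $M'$. It preserves the number of crosses in each row, and
  $\ell_K(\pi')=\ell_K(\pi)$ for every column $K$.
\end{prop}
\begin{proof}
  Crosses only move within their rows. The labels do not depend on the entries
  of the two columns, so $\pi$ and $\pi'$ have the same labels and blocks, and
  evidently the same mixed blocks. Hence the same rule takes $\pi'$ back to
  $\pi$. By this symmetry it suffices to show that
  $\ell_K(\pi')\ge\ell_K(\pi)$.

  Let $C$ be a longest chain of $\pi$ in $M[K]$. If $C$ avoids the two columns,
  it is also a chain of $\pi'$ in $M'[K]$. So suppose that it meets them, which
  forces $K\subseteq J$. Whenever $\pi'$ has a cross of $M'[K]$ in one of the
  two columns, say in row $t$, we can extend this cross to both sides and
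  obtain
  \begin{equation}\label{eq:extend}
    \ell_K(\pi')\ge a_K(t)+1+b_K(t).
  \end{equation}

  \emph{Suppose that $K\subseteq I$}, so that both columns meet $M[K]$. Since
  crosses stay in their rows, \eqref{eq:extend} holds for every row $t$ in
  which $C$ meets the two columns. If there is just one such row, the right
  hand side is at least $|C|$ and we are done. Otherwise there are two, $r<s$,
  and
  \[
    |C|\le a_K(r)+2+b_K(s).
  \]
  If $r$ and $s$ lie in the same block, then this block is mixed and $C$ stays
  in place. If not, their $K$-labels differ by Lemma~\ref{lem:labels}, so
  $a_K(r)<a_K(s)$ or $b_K(s)<b_K(r)$. Then \eqref{eq:extend}, with $t=s$ or
  $t=r$ respectively, gives $\ell_K(\pi')\ge|C|$.

  \emph{Suppose that $I\subsetneq K$}, so that only the tall column meets
  $M[K]$. Let $r$ be the row in which $C$ meets it, so that
  $|C|\le a_K(r)+1+b_K(r)$. If $r$ is not in a mixed block, this cross travels
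  with the tall column, and we take $t=r$. Otherwise the tall column has, in
  $\pi'$, a cross in some row $t$ of the block of $r$, and $t$ has the same
  $K$-label as $r$ by Lemma~\ref{lem:labels}. Either way, \eqref{eq:extend}
  gives $\ell_K(\pi')\ge|C|$.
\end{proof}

\section{Longest Chains in Fillings of Moon Polyominoes}\label{sec:main}

We can now prove Jonsson's conjecture in the form established
in~\cite[Theorem~5.1]{Rubey}.

\begin{thm}\label{thm:main}
  Let $M$ be a moon polyomino and $l$ a non-negative integer.
  \begin{enumerate}
  \item If $\sigma M$ is a moon polyomino, then for every vector $\mathbf r$
    the polyominoes $M$ and $\sigma M$ have equally many $0$-$1$-fillings $\pi$
    with $\operatorname{ne}(\pi)=l$ and exactly $\mathbf r_i$ crosses in row
    $i$, for all $i$.
  \item The number of $0$-$1$-fillings $\pi$ of $M$ with
    $\operatorname{ne}(\pi)=l$ and exactly $n$ crosses is determined by $l$,
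    $n$ and the content of $M$.
  \end{enumerate}
\end{thm}

We deduce it from the following bijective refinement.

\begin{thm}\label{thm:refined}
  If $M$ and $\sigma M$ are moon polyominoes, there is an explicit bijection
  between their $0$-$1$-fillings that preserves the number of crosses in each
  row and all the numbers $\ell_K$.
\end{thm}
\begin{proof}
  Sorting the columns by decreasing height gives the same result for $M$ and
  $\sigma M$. So it is enough to sort the columns of a moon polyomino using the
  exchanges of Proposition~\ref{prop:exchange}.

  If the first column is a tallest one, then every row starts in it, and the
  columns are sorted already. Otherwise, let $I$ be the first column. The
  columns containing $I$ form an initial segment, which includes the tallest
  ones. Move the first column to the end of this segment, one step at a time.
  Proposition~\ref{prop:exchange} applies to each step, because deleting the
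  moving column always leaves the same moon polyomino. Altogether, the rows of
  $I$ are unchanged as sets of cells, and all other rows move one place to the
  left. We thus obtain a moon polyomino whose first tallest column is further
  to the left, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first part follows from Theorem~\ref{thm:refined} and~\eqref{eq:max}.

  For the second part, sort the columns of $M$, so that all rows start in the
  first column. Reflect in the line $x=y$. This preserves north-east chains and
  yields a moon polyomino whose columns all start in the same row. Sort the
  columns again. By the first part, none of these steps changes the number in
  question, and we arrive at the Ferrers diagram whose column heights are the
  row lengths of $M$. These are determined by the content of $M$, since a row
  has length at least $i$ exactly when it meets the $i$th tallest column.
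\end{proof}

\begin{rmk}
  The proofs apply unchanged to fillings with natural numbers, reading `cross'
  as `non-zero entry', and the bijection then preserves the multiset of entries
  in each row. Rubey's companion result~\cite[Theorem~5.3]{Rubey}, on unions of
  several chains in such fillings, is neither used nor reproved here. An
  enumerative version of Theorem~\ref{thm:refined} could also be derived from
  that result, by his counting argument.
\end{rmk}

\end{document}
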